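\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb F}
\newcommand{\ee}{\mathbb E}
\newcommand{\cC}{\mathscr C}
\newcommand{\sC}{\mathfrak C}
\newcommand{\hH}{\mathsf H}

\begin{document}
\title{A short proof of the R\'enyi divergence guarantee for linear hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pathegama and Barg proved that, for every integer $p\ge2$, the syndrome map of
a random linear code turns all but $p+\log_q(1/\epsilon)$ symbols of the
$p$-entropy of a source into a string that is $\epsilon$-close to uniform in
the $l_p$ sense. We give a short, self-contained proof of this theorem that
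also saves two symbols. The proof rests on the observation that, among samples
with a common hash value, a given affine relation is no more likely than a
repetition. This bounds the $p$-fold collision probability in terms of itself,
and H\"older's inequality then yields the result.
\end{abstract}

\section{Introduction}

Many algorithms and cryptographic protocols call for uniform random symbols,
while the available source $Z$ is known only to have a certain amount of
entropy. The usual remedy is to apply a random hash function. By the leftover
hash lemma \cite{ILL,BBCM}, a universal hash family produces an output that is
close to uniform in total variation distance or KL divergence. Hayashi
\cite{Hayashi} and Hayashi and Tan \cite{HT} obtained guarantees in terms of
R\'enyi measures of order up to 2.

For an integer order $p>2$, one has to control collisions of $p$ inputs. If
every set of at most $p$ distinct inputs collides no more often than under a
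fully random function, it suffices to keep track of which inputs coincide
\cite{PBk}. Linear maps do not have this property: once several inputs
collide, so does every point of their affine hull. Pathegama and Barg
\cite{PB} showed that random linear codes nevertheless extract almost all of
the R\'enyi entropy $H_p(Z)$. Independently, Yan and Ling \cite{YL} proved an
asymptotic result of the same kind for all real orders greater than 1. A
related line of work \cite{Alon,DD,JKZ,Lund} studies the $l_\infty$ norm for
sources that are uniform on a set. As pointed out in \cite{PB}, the reduction
to such sources is specific to min-entropy.

The proofs in \cite{PB} and \cite{YL} follow a common plan. They expand the
$p$-th moment of the smoothed source over tuples of codewords, sort the tuples
by rank, and choose a basis in each tuple. The remaining vectors are divided
into classes according to their expansions in this basis, and a rearrangement
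inequality is applied to each class. In \cite{PB}, the result is further
processed by Lyapunov's inequality and summed over the rank and the number of
zero vectors.

In this paper we prove the main theorem of \cite{PB}, with a slightly better
constant, without analyzing the dependencies in a tuple. We draw $p$ samples
from the source and ask only whether the last one lies in the affine hull of
the others. If it does not, it joins their hash bucket with probability at
most $q^{-m}$, where $m$ is the output length. If it does, it satisfies one of
$q^{p-2}$ affine relations, and each of them is at most as likely as a
repetition of the first sample. The resulting inequality can be solved for the
collision probability directly, so no induction on $p$ is needed.

Several ingredients come from earlier work. Collision probabilities are the
basis of the leftover hash lemma, and $p$-fold collisions are used in
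\cite{PBk}. Taking moments of the mass of the bucket that contains the source
sample goes back at least to \cite{Hayashi}. Testing a new sample against the
span of the previous ones is a standard device; see \cite{SSV} for its use in
linear hashing under a min-entropy assumption. Our inequality \eqref{eq:CS} is
the two-factor case of the rearrangement step of \cite{PB,YL}. Splitting off
one factor of a moment and finishing with H\"older's inequality is familiar
from proofs of Rosenthal's inequality \cite{Rosenthal}. Our contribution is
Lemma~\ref{lem:step}, which shows that a single relation and two factors are
all that is needed.

\section{Preliminaries}

Let $q$ be a prime power and let $1\le m\le n$. Denote by $\sC$ the set of all
linear codes of dimension $n-m$ in $\ff_q^n$. Throughout, $\cC$ is chosen
uniformly from $\sC$, and $\hH$ is an $m\times n$ parity-check matrix of
$\cC$. The source $Z$ is a random vector in $\ff_q^n$, independent of $\cC$.
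We write $P$ for its distribution and put $P(S)=\sum_{z\in S}P(z)$. For a
fixed code, $P_{\hH Z}$ is the distribution of the hash value $\hH Z$. Its
masses are the numbers $P(B)$, where $B$ runs over the cosets of $\cC$.

\subsection{Measures of randomness and uniformity}

For $p>1$, the R\'enyi entropy $H_p(Z)$ is defined by
\[
 \sum_z P(z)^p=q^{-(p-1)H_p(Z)}.
\]
For $f:\ff_q^m\to\mathbb R$, let $\|f\|_p=(q^{-m}\sum_u|f(u)|^p)^{1/p}$.
Following \cite{PB}, we measure the distance from a distribution $Q$ on
$\ff_q^m$ to the uniform distribution $P_{U_m}$ by the $l_p$-smoothness or by
the R\'enyi divergence:
\begin{align*}
 \Delta_p^{(m)}(Q)&=\|q^mQ\|_p-1,\\
 D_p(Q\|P_{U_m})&=\tfrac1{p-1}\log_q\|q^mQ\|_p^p.
\end{align*}

\subsection{The mass of a hash bucket}

We will work with two random variables,
\[
 X=P(Z+\cC),\qquad Y=P(Z),
\]
the mass of the coset that contains the sample and the mass of the sample
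itself. Given the code, $Z$ falls in a coset $B$ with probability $P(B)$, so
the conditional expectation of $X^{p-1}$ is $\sum_BP(B)^p$. Hence
\begin{align}
 \ee_{\cC\sim\sC}\|q^mP_{\hH Z}\|_p^p&=q^{m(p-1)}\,\ee X^{p-1},\label{eq:X}\\
 \ee Y^{p-1}&=q^{-(p-1)H_p(Z)},\label{eq:Y}
\end{align}
where $\ee$ without a subscript averages over both $\cC$ and $Z$.

\section{Randomness extraction with linear codes}\label{sec:main}

The following statement is Theorem III.1 of \cite{PB}, with $p-2$ in place of
$p$ in the condition on $m$. Since this condition is weaker, the original
theorem follows.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$, let $p\ge2$ be an integer, and let $Z$ be a random vector in
$\ff_q^n$. If $m\le H_p(Z)-(p-2)-\log_q(1/\epsilon)$, then
\[
 \ee_{\cC\sim\sC}\big[\Delta_p^{(m)}(P_{\hH Z})\big]\le\epsilon .
\]
\end{theorem}

We deduce it from a moment bound that holds for every $m$.

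\begin{theorem}\label{thm:moment}
For every integer $p\ge2$,
\begin{equation}\label{eq:moment}
 \ee_{\cC\sim\sC}\|q^mP_{\hH Z}\|_p^p\le\big(1+q^{m-H_p(Z)+p-2}\big)^{p-1}.
\end{equation}
\end{theorem}

The bound in turn rests on the next lemma.

\begin{lemma}\label{lem:step}
For every integer $r\ge1$,
\[
 \ee X^r\le q^{-m}\,\ee X^{r-1}+q^{r-1}\,\ee[X^{r-1}Y].
\]
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_{r+1}$ be independent copies of $Z$, independent of $\cC$,
and let $E_j$ be the event that $Z_1,\dots,Z_j$ lie in one coset of $\cC$.
Conditioning on $\cC$ and $Z_1$, we see that
\begin{gather*}
 \Pr(E_{r+1})=\ee X^r,\qquad \Pr(E_r)=\ee X^{r-1},\\
 \Pr(E_r,\,Z_{r+1}=Z_1)=\ee[X^{r-1}Y].
\end{gather*}
We split $E_{r+1}$ according to whether $Z_{r+1}$ belongs to the affine hull
$A$ of $Z_1,\dots,Z_r$.

\emph{Outside the hull.} Fix samples with $Z_{r+1}\notin A$. Then the vector
$v=Z_{r+1}-Z_1$ lies outside the subspace $V=A-Z_1$. The event $E_r$ says that
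$V\subseteq\cC$, and $E_{r+1}$ says that in addition $v\in\cC$. If some code
in $\sC$ contains $V$, then, given $V\subseteq\cC$, all vectors outside $V$
are equally likely to be codewords by symmetry, so
\begin{equation}\label{eq:code}
 \Pr(v\in\cC\mid V\subseteq\cC)=\frac{q^{n-m}-|V|}{q^n-|V|}\le q^{-m}.
\end{equation}
Otherwise, $E_{r+1}$ is impossible. Averaging over the samples gives
\begin{equation}\label{eq:out}
 \Pr(E_{r+1},\,Z_{r+1}\notin A)\le q^{-m}\Pr(E_r).
\end{equation}

\emph{Inside the hull.} If $Z_{r+1}\in A$, then
$Z_{r+1}=\sum_{i=1}^r\lambda_iZ_i$ for one of the $q^{r-1}$ vectors
$\lambda\in\ff_q^r$ with $\sum_i\lambda_i=1$. We claim that for each such
$\lambda$,
\begin{equation}\label{eq:in}
 \Pr\Big(E_r,\,Z_{r+1}=\sum_{i=1}^r\lambda_iZ_i\Big)
 \le\Pr(E_r,\,Z_{r+1}=Z_1).
\end{equation}
The left-hand side is unchanged when the $\lambda_i$ are permuted, so we may
assume that $\lambda_1\ne0$. Fix $\cC$, a coset $B$, and points
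$z_2,\dots,z_r\in B$. The map $\pi(z)=\lambda_1z+\sum_{i=2}^r\lambda_iz_i$ is
injective, and it sends $B$ to $B$ because a coset is closed under affine
combinations. Thus $\pi$ permutes $B$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \sum_{z\in B}P(z)P(\pi(z))\le\sum_{z\in B}P(z)^2.
\end{equation}
Multiply by $P(z_2)\cdots P(z_r)$, sum over $z_2,\dots,z_r\in B$ and over $B$,
and average over $\cC$. This is \eqref{eq:in}.

Adding \eqref{eq:out} and the $q^{r-1}$ inequalities \eqref{eq:in} proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Put $r=p-1$ and $W=q^{-m}+q^{r-1}Y$. By Lemma~\ref{lem:step} and H\"older's
inequality,
\[
 \ee X^r\le\ee[X^{r-1}W]\le(\ee X^r)^{1-1/r}(\ee W^r)^{1/r}.
\]
Since $\ee X^r>0$, we may cancel. The triangle inequality and \eqref{eq:Y}
then give
\[
 (\ee X^r)^{1/r}\le(\ee W^r)^{1/r}\le q^{-m}+q^{p-2-H_p(Z)}.
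\]
Substituting this in \eqref{eq:X}, we obtain \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption says that $q^{m-H_p(Z)+p-2}\le\epsilon$. By Jensen's inequality
and \eqref{eq:moment},
\[
 \ee_{\cC\sim\sC}\|q^mP_{\hH Z}\|_p\le(1+\epsilon)^{(p-1)/p}\le1+\epsilon.
 \qedhere
\]
\end{proof}

This completes the proof. The remarks below are not needed for it.

\begin{remark}[Divergence]
Applying Jensen's inequality to the logarithm instead, we find that under the
assumptions of Theorem~\ref{thm:main},
\[
 \ee_{\cC\sim\sC}\big[D_p(P_{\hH Z}\|P_{U_m})\big]\le\log_q(1+\epsilon).
\]
\end{remark}

\begin{remark}[Other ensembles]
The distribution of the code enters only through the bound $q^{-m}$ in
\eqref{eq:code}. This bound holds with equality when $\hH$ is a uniformly
random $m\times n$ matrix and $\cC$ is its kernel, so both theorems apply to
that ensemble too. Moreover, $\Pr(E_p)$ is an average of probabilities
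$\Pr(V\subseteq\cC)$ with $\dim V\le p-1$, and for a uniform matrix these
equal $q^{-m\dim V}$. The theorems therefore hold for every ensemble with
$\Pr(V\subseteq\cC)\le q^{-m\dim V}$ for all such $V$. This includes the
$p$-balanced families of \cite{PB}.
\end{remark}

\begin{remark}[Symbol loss]
For $p=2$, inequality \eqref{eq:moment} is the classical collision bound
$1+q^{m-H_2(Z)}$, which is derived in \cite{PB} by a separate calculation. For
larger $p$, the factor $q^{p-2}$ that comes from our union bound reflects the
true size of the moment, as the next proposition shows.
\end{remark}

\begin{proposition}\label{prop:tight}
Let $p\ge2$ be an integer, and let $Z$ be uniform on a proper subspace of
$\ff_q^n$. Then
\[
 \ee_{\cC\sim\sC}\|q^mP_{\hH Z}\|_p^p\ge1+\tfrac14\,q^{m-H_p(Z)+p-2}.
\]
\end{proposition}

The proof is given in the Appendix.

\section{Concluding remarks}

Pathegama and Barg asked whether the symbol loss $H_p(Z)-m$ in
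Theorem~\ref{thm:main} can be made sublinear in $p$. We do not settle this
question, but Proposition~\ref{prop:tight} shows that bounding the $p$-th
moment cannot settle it either. If $\epsilon\le1/p$, then
$(1+\epsilon)^p\le1+2p\epsilon$. For the sources in the proposition, the
moment can therefore be at most $(1+\epsilon)^p$ only if the loss is at least
\[
 p-2+\log_q(1/\epsilon)-\log_q(8p),
\]
which is within $\log_q(8p)$ symbols of the loss in Theorem~\ref{thm:main}. It
would also be of interest to find an equally short argument for the
noninteger orders considered in \cite{YL}.

\appendix[Proof of Proposition~\ref{prop:tight}]

Let $Z$ be uniform on a subspace $L$ of dimension $h<n$, so that $H_p(Z)=h$.
The vector $\hH Z$ is uniform on the subspace $\hH L$. Writing
$t=q^m/|\hH L|$, we have $\|q^mP_{\hH Z}\|_p^p=t^{p-1}$. Since either $t=1$ or
$t\ge q$,
\[
 t^{p-1}-1\ge t^{p-2}(t-1)\ge q^{p-2}(t-1).
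\]
The map $u\mapsto\hH^{\mathsf T}u$ is a bijection from $(\hH L)^\perp$ to
$\cC^\perp\cap L^\perp$, so $t=|\cC^\perp\cap L^\perp|$. Each nonzero vector
belongs to $\cC^\perp$ with probability $(q^m-1)/(q^n-1)$. Therefore,
\[
 \ee_{\cC\sim\sC}[t-1]=\frac{(q^{n-h}-1)(q^m-1)}{q^n-1}\ge\tfrac14\,q^{m-h},
\]
and the claim follows.\qed

\end{document}
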